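# Saving agents, Equiprobability, Gamma distributions and other Entropic questions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed economy of $N$ agents who trade by pairs and save a fixed fraction of their money is studied. It is proved that, after a change of the wealth coordinate, its stationary state differs from the equiprobable state on the constraint surface by a relative entropy that is bounded as $N\to\infty$. This holds for every saving fraction. The hypothesis behind the geometrical derivations of wealth distributions is thus obtained from the exchange rule. It follows that any $o(N)$ agents are asymptotically independent in total variation. Both results are optimal in order. The power-law coordinates associated with the Gamma distributions are shown to fail by an entropy of order $N$.

## I. Introduction

López-Ruiz, Sañudo and Calbet [1] derived the distribution of one agent in a large system with an additive constraint, under the assumption that all accessible states are equally probable. They also proposed that the usual exchange models produce this equiprobability in suitable coordinates, and they made the proposal precise for the saving model of Chakraborti and Chakrabarti [2]. The first part has since been sharpened and widely generalized, with the uniform measure taken as given. Here that assumption is removed for the saving model. We identify the right coordinates and prove that the dynamics produces equiprobability in them, up to an entropy that does not grow with the number of agents.

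Section II collects the earlier results. The main result is stated and proved in Section III. Section IV compares it with the Gamma description. Its optimality is established in Section V, and Section VI gives the conclusions.

## II. Recalling the known results

**(A)** Let $(x_1,\dots,x_N)$ be uniform in the body $\sum U(x_i)\le N$. For $U(x)=x^b$, the variable $u=x^b$ is asymptotically Gamma distributed with shape $1/b$ [1]. More precisely, $k$ coordinates are within $O(k/N)$ of a product law in total variation. This was proved for spheres, simplices and $\ell_b$ spheres in Refs. [3,4], and for a wide class of functions $U$ by Johnston and Prochno [5]. Limit laws are also known for some non-additive constraints [6].

On the boundary of the body, equiprobability means the microcanonical measure $\delta(\sum U(x_i)-N)\prod dx_i$. If $u=U(x)$ and $dx=\varphi(u)\,du$, this measure has the density

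$$\nu_N[\varphi]=\frac{\varphi(u_1)\cdots\varphi(u_N)}{\varphi^{*N}(N)}\tag{1}$$

on the simplex $\sum u_i=N$, with respect to $du_2\cdots du_N$. It does not change when $\varphi$ is multiplied by $ce^{su}$.

**(B)** Fix $0<\lambda<1$ and put $a=1-\lambda$. In the saving model a uniformly chosen pair, with wealths $(u,v)$ and sum $S$, trades according to

$$u'=\lambda u+a\epsilon S=Au+Bv,\qquad v'=S-u',\tag{2}$$

where $\epsilon$ is uniform on $(0,1)$, $A=\lambda+a\epsilon$ and $B=a\epsilon$. The total wealth is $N$. We set

$$n=\frac{1+2\lambda}{a},\qquad \gamma=1-\int_0^1(A^2+B^2)\,d\epsilon=\frac{a(1+2\lambda)}3 .$$

The chain has a unique stationary law $\pi_N$, which is exchangeable and attracts every initial state [7]. Indeed, the mean squared distance between two copies with the same noise contracts by at least the factor $1-2\gamma/N$ per trade. This law has a density. Trades preserve absolute continuity, and from any state a suitable chain of $N-1$ trades creates it, so no singular part can be stationary.

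There is also a unique law $f$ with mean one and finite variance such that $u'\sim f$ when $u,v\sim f$ are independent [8]. Its variance is $1/n$. It is close to the Gamma law of shape $n$ [9], and Ref. [1] conjectures that $\pi_N=\nu_N[u^{n-1}]$. However, the fourth moments of the two laws differ [10,11], and two saving agents have no invariant product measure [12]. The closest positive result that we know is due to Cortez [7], who proved convergence to $f$ in Wasserstein distance with a polynomial rate in $N$. Such a result does not control the $N$-agent density.

**(C)** Bounded corrections to the entropy of a nonequilibrium steady state are known for the open symmetric exclusion process [13]. Our proof borrows Yau's relative entropy balance [14], the cancellation for mean-field kernels of Jabin and Wang [15], and the comparison of successive marginals of Lacker [16]. Its two-agent inequality is of Cercignani's type. See Ref. [17] for such inequalities and for the measures (1) in Kac's model.

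## III. Saving agents and equiprobability: derivation from the exchange rule

Let $F$ be the distribution function of $f$, and take $x_i=F(u_i)$. The conservation of money becomes the additive constraint $\sum F^{-1}(x_i)=N$ in the unit cube, and the equiprobable state is $\nu_N=\nu_N[f]$. Does the economy stay close to this state when $N$ grows?

It does. Write $H(p|q)=\int p\log(p/q)$, and let $\pi_{N,k}$ be the stationary law of $k$ agents.

**Main result.** *For every $0<\lambda<1$ there are constants $0<c<C$ such that, for all large $N$,*

$$c\le H(\pi_N|\nu_N)\le C,\tag{3}$$

$$H(\pi_{N,k}|f^{\otimes k})\le C\log\frac N{N-k}\qquad(1\le k<N).\tag{4}$$

In particular, an event of probability $\delta$ under equiprobability has probability at most $(C+\log2)/\log(1/\delta)$ in the economy, however many agents it involves. The upper bounds are proved in this section, and the lower bound in Section V.

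Throughout, $N$ is large and the constants do not depend on $N$. The symbols $\mathbb E$, $\Pr$ and $\|\cdot\|_q$ refer to $\pi_N$ followed by a trade of $(u,v)=(u_1,u_2)$. By stationarity and symmetry, $u'$ and $v'$ have the law of $u_1$. Brackets $\langle\cdot\rangle$ refer to a trade between independent $u,v\sim f$, and $\|\cdot\|$ is the norm of $L^2(f)$. We write $p[\phi]=\int\phi\,dp$. The empirical measure of the first $m$ agents is $\mu_m$, and $\mu=\mu_N$.

### (A) Moments and fluctuations

A trade acts on a linear form $\sum s_iu_i$ by replacing $s_1,s_2$ with convex combinations of them. Their sum $\Sigma$ and difference $z$ become $\Sigma+\zeta z$ and $\lambda z$, where $\zeta=a(2\epsilon-1)$. Hence $\sum(s_i+s_i^2/\lambda)$ changes by at most $\zeta z(1+\Sigma/\lambda)-az^2$. If all $|s_i|\le\lambda/2$, the exponential of this change has mean at most $e^{2a^2z^2/3-az^2}\le1$. Induction in time from the state $u_i\equiv1$ gives

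$$\mathbb E\,e^{\sum s_iu_i}\le e^{\sum(s_i+s_i^2/\lambda)},\qquad |s_i|\le\lambda/2 .\tag{5}$$

So $\|u_1\|_q\le Cq$. Stationarity of $\sum u_i^2$ reads $a^2\,\mathbb ES^2=3(1-\lambda^2)\,\mathbb E(u-v)^2$. Since the total is fixed, $u$ and $v$ have negative covariance. Therefore

$$\operatorname{Var}u_1\le 1/n,\qquad \mathbb E(\mu_m[x]-1)^2\le 1/(nm).\tag{6}$$

Next we use the Fourier distance of Ref. [18]. Put $Y_\xi=(\mu-f)[e^{i\xi x}]$ and $y=\|Y_\xi\|_q$, with $q\ge2$. One step changes $Y_\xi$ by an amount $\Delta$ with $|\Delta|\le\xi^2S^2/N$, because the linear terms cancel. Given the state, the mean of $\Delta$ is $2(R-Y_\xi)/N$, where

$$|R|\le\int_0^1(|Y_{A\xi}|+|Y_{B\xi}|)\,d\epsilon+\frac{\xi^2\mu[x^2]}{N-1}.$$

As $Y_\xi+\Delta$ and $Y_\xi$ have the same law, Taylor's formula for $|\cdot|^q$ gives

$$0\le\frac{2q}N\big(y^{q-1}\|R\|_q-y^q\big)+q^2y^{q-2}\|\Delta\|_q^2 .$$

Thus $y\le\|R\|_q+\sqrt{qN}\,\|\Delta\|_q$. Divide by $\xi^2$ and take the supremum over $\xi$, which is finite because $\mu$ and $f$ have the same mean. The supremum reappears on the right with the factor $1-\gamma$, so

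$$\|Y_\xi\|_q\le Cq^{5/2}\xi^2N^{-1/2}.\tag{7}$$

By (5) and (7), $M(s)=\langle e^{su}\rangle$ is finite for $s\le\lambda/2$.

### (B) The asymptotic distribution

The fixed-point equation shows that $f$ has no atom at $0$, and that its support has infimum $0$ and is unbounded. It then gives the density

$$f(x)=\Big\langle\frac{\mathbf 1\{\lambda u\le x\le u+av\}}{aS}\Big\rangle,\tag{8}$$

which is continuous for $x>0$. Since $F(x)\le F(x/\lambda)\langle\mathbf 1\{a\epsilon v\le x\}\rangle$, all negative moments are finite. Hence (8) implies that $f$ is bounded and that, on bounded intervals,

$$cF(x/\lambda)\le f(x)\le CF(x/\lambda),\qquad F(x/\lambda)\le Cx^{-2}F(x).\tag{9}$$

The last bound follows from $F(x)\ge\int_{\sqrt\lambda x}^xf\ge cxF(x/\sqrt\lambda)$. Iterating it, we see that $\psi=-\log f$ is $O(\log^2x)$ at $0$.

For large $x$, consider $X_{j+1}=AX_j+BV$, with fresh $\epsilon$ and $V\sim f$ at each step. Its law converges to $f$. Let $z=M(as)/a$. If the generating function of $X_j$ at $s>0$ is at most $e^z$, that of $X_{j+1}$ is at most $M(as)\int_0^1e^{zA}d\epsilon\le e^z$. Starting from $X_0=0$ we obtain

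$$\log M(s)\le M(as)/a.\tag{10}$$

So $M$ is finite everywhere. Define $\sigma$ and $\Psi$ by

$$M(a\sigma(x))=1+x,\qquad\Psi(x)=x\sigma(x).$$

The function $\sigma$ is increasing, concave and unbounded. Because $(\log M)'\ge1$, it satisfies $a\sigma(x)\le\log(1+x)$ and $\sigma(tx)\le\sigma(x)+a^{-1}\log t$ for $t\ge1$. In particular it varies slowly, and $\Psi(2x)\le4\Psi(x)$. We claim that

$$\psi(x)\sim\Psi(x)\qquad(x\to\infty).\tag{11}$$

For $x\ge1$, Chernoff's bound at $\sigma(x)$ and (10) show that $\bar F(x)=1-F(x)$ and $\langle\mathbf 1\{S\ge x\}\rangle$ are at most $e^{-\Psi(x)+Cx}$. By (8), the same holds for $f(x)$.

For the converse we use a long run of multipliers near one, as in Ref. [19]. Fix a small $\theta>0$ and put $s=a\sigma(x)$. Since $M((1+\theta)s)\ge x^{1+\theta}$, for large $x$ there is a $y$ with

$$\bar F(y)\ge x^{1+\theta/2}e^{-(1+2\theta)sy}.$$

This forces $y\ge1/2$. The upper bound on $\bar F$ gives $\sigma(y)\le(1+2\theta)a\sigma(x)+C$, so $y=o(x)$ by slow variation.

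Start the recursion from $f$ and make $j=\lceil(1+\theta)x/(ay)\rceil$ steps, all with $1-\epsilon\le x^{-1-\theta/2}$ and $V>y$. The result exceeds $x$. The probability of this run is at least $e^{-(1+2\theta)sjy}\ge e^{-(1+4\theta)\Psi(x)}$. Hence $-\log\bar F\sim\Psi$. Finally, (8) gives $f(x)\ge cx^{-1}[\bar F(x)-\bar F(x/\lambda)]$, which proves (11).

Two independent agents become correlated when they trade. We write their joint density afterwards as

$$[1+W(x,y)]f(x)f(y)=\frac1{aS}\int_0^S f(u)f(S-u)\,\mathbf 1\{\lambda u\le x,\ \lambda(S-u)\le y\}\,du,\tag{12}$$

where $S=x+y$. The kernel $W$ is continuous and symmetric. The stationarity of $f$ says that $\int W(x,y)f(y)\,dy=0$ for almost every $x$.

Let $x\le y$. For bounded $S$, the integral in (12) is at most $F(x/\lambda)\sup_{z\le y/\lambda}f(z)$, and (9) gives $1+W\le CS^{-3}$. For $S\to\infty$ we have $1+W\le e^{o(\Psi(S))}$. When $x\ge1$, this follows from (11) and from $\Psi(u)+\Psi(S-u)\sim\Psi(S)$, which is uniform in $u$. When $x<1$, we bound the integral by $F(x/\lambda)\sup_{z\ge S-1/\lambda}f(z)$ and use (9) and (11). So for every fixed $\eta>0$,

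$$2+W\le Cw(S),\qquad w(x)=x^{-3}+e^{\eta\Psi(x)},\qquad w(x+y)\le w(\max(x,y))^4 .\tag{13}$$

### (C) The typical range of wealths

Esseen's inequality [20] bounds the Kolmogorov distance between $\mu$ and $f$ by $\int_{-T}^T|Y_\xi/\xi|\,d\xi+C/T$. Take $T=N^{1/6}$, and use (7) with $q$ a small power of $N$. The distance is then at most $N^{-1/7}$, outside an event of probability $e^{-N^c}$. Outside that event,

$$\mu[\phi]\le f[\phi]+1\quad\text{for every monotone }\phi\text{ with }0\le\phi\le N^{1/7}.\tag{14}$$

Let $j=\lfloor\frac17\log N\rfloor$, $s=\sigma(aj/16)$, $x_0=j/s$ and $\phi(v)=e^{as\min(v,x_0)}$. If $u\ge\max(v,x_0)$, then $(Au+Bv)^j\le A^ju^j\phi(v)$, because $B\le aA$. Exchanging $u$ and $v$ only decreases the left side. Also $\int A^jd\epsilon\le1/(aj)$, and (14) gives $\mu[\phi]\le2+aj/16$. Averaging over the partner, we get

$$\mathbb Eu_1^j\le(2x_0)^j+\frac2{aj}\,\mathbb E\,u_1^j\phi(u_2)\le(2x_0)^j+\tfrac12\mathbb Eu_1^j+1 .$$

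Thus $\Pr(u_1>K_0x_0)\le N^{-21}$ for some constant $K_0\ge1$. Moreover $\Psi(K_0x_0)\le K_0x_0s\le K_0\log N$.

For poor agents, $\tau(x)=\Pr(u_1\le x)$ is at most $\Pr(u_1\le x/\lambda,\ a\epsilon u_2\le x)$. The bound on the Kolmogorov distance gives

$$\tau(x)\le C(x+N^{-1/7})\,\tau(x/\lambda)+e^{-N^c}.$$

By iteration, $\tau(x)\le C_lx^l+2e^{-N^c}$ for each fixed $l$. Some agent always owns at least one unit, so also $\tau(x)\le(1-\frac1{2N})\tau(x/\lambda)$ for $x<\min(\lambda,a/2)$. These two estimates bound every moment of $\log u_1$ uniformly in $N$. The same then holds for $\psi(u_1)$.

We now fix $\eta=1/(500K_0)$ and define

$$\mathcal W=\{x:w(x)^{64}\le N^{1/7}\},\qquad\Omega=\{(u,v):w(u+v)\le N\}.$$

The set $\Omega$ contains $\mathcal W\times\mathcal W$ and is preserved by trades. The tail bounds above, together with (13) and (14), give

$$\Pr(u_1\notin\mathcal W)\le N^{-20},\qquad\mathbb E(w^{64}\mathbf 1_{\mathcal W})(u_1)\le C,\qquad\mathbb E\,\mathbf 1_\Omega\,w(S)^4\le C.\tag{15}$$

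Given $\mu$, the first $m$ wealths are a sample without replacement. Convex functions of its mean have smaller expectation than for sampling with replacement [21]. Hence $\|\mu_m[\phi]-\mu[\phi]\|_4\le C\|\phi(u_1)\|_4m^{-1/2}$. With (14) and (7), this gives a constant $C_1$ such that

$$\big\|(\mu_m[w^{16}\mathbf 1_{\mathcal W}]-C_1)_+\big\|_4\le Cm^{-1/2},\qquad\|(\mu_m-f)[\phi]\|_4\le C_\phi m^{-1/2},\tag{16}$$

for $\phi\in C_c^\infty(0,\infty)$ and for $\phi(x)=x$.

### (D) Three inequalities for a pair of agents

Nothing in this part depends on $N$. Call a probability density $p$ *admissible* if $p[w^{16}]\le2C_1+2$. For such a density put

$$g=\sqrt{p/f}=1+h,\quad\ell=\log(p/f),\quad\beta=p[x]-1,\quad r=h-\tfrac n2\beta(x-1).$$

Choose a sequence $\phi_j\in C_c^\infty(0,\infty)$ that is dense in $C_0(0,\infty)$, and let $\kappa_J=|\beta|+\sum_{j\le J}|(p-f)[\phi_j]|$. Hölder's inequality gives

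$$f[h^2w^4]\le C\|h\|^{3/2}.\tag{17}$$

**First inequality.** *For each $\theta>0$ there is a $J$ such that every admissible $p$ satisfies*

$$|(p\otimes p)[W]|\le\theta\|h\|^2+J\kappa_J^2 .\tag{18}$$

Otherwise take a counterexample for each $J$. The left side is bounded, so $\kappa_J\to0$ and $p\to f$ weakly. By continuity and (13), the left side tends to $0$, and hence $\|h\|\to0$.

Now $p-f=(2h+h^2)f$, and $W$ has zero marginals. So (13) and (17) give

$$(p\otimes p)[W]=4\iint W\,(hf)\otimes(hf)+O(\|h\|^{5/2}).$$

This is $O(\|h\|^2)$, so $\kappa_J=o(\|h\|)$. It follows that $h/\|h\|\to0$ weakly in $L^2(f)$. As $W$ is a Hilbert–Schmidt kernel, $(p\otimes p)[W]=o(\|h\|^2)$, a contradiction.

**Second inequality.** *Let $\mathcal E(G)=\langle(G(u,v)-G(u',v'))^2\rangle$. There is a $J$ such that every admissible $p$ satisfies*

$$\|r\|^2\le J\big(\mathcal E(g\otimes g)+\kappa_J^3\big).\tag{19}$$

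We begin with the linear version. The map $h\mapsto\int_0^1h(u')\,d\epsilon$ is compact from $L^2(f)$ to $L^2(f\otimes f)$. To see this, note that its part on an event $\mathcal B$ has squared norm at most $\sup\langle\mathbf 1_{\mathcal B}|u,v\rangle\,\sup\langle\mathbf 1_{\mathcal B}|u'\rangle$, by the Cauchy–Schwarz inequality. We split it into four parts.

- For $\epsilon\notin[\theta,1-\theta]$, the first factor is $2\theta$.
- For the other $\epsilon$ and $S>R$, we have $\theta aR\le u'\le(1-\theta a)S$. By (8), (11) and the tail bound for $S$, the second factor tends to $0$ as $R\to\infty$.
- For $S<1/R$, the second factor is at most $C\langle v^{-1}\mathbf 1\{v<1/R\}\rangle$ by (9), and this tends to $0$.
- The remaining part has a bounded kernel, so it is Hilbert–Schmidt.

Write $h\oplus h=h(u)+h(v)$. By Jensen's inequality and this compactness, a bounded sequence with $\mathcal E(h\oplus h)\to0$ has a strongly convergent subsequence. If $\mathcal E(h\oplus h)=0$, then $h(x)+h(S-x)$ depends only on $S$, so $h$ is affine. Consequently

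$$\|h-\Pi h\|^2\le C\,\mathcal E(h\oplus h),$$

where $\Pi$ is the orthogonal projection onto affine functions.

For admissible $p$, (17) gives $\Pi h=\frac n2\beta(x-1)+O(\|h\|^{3/2})$. Also $\mathcal E(h\otimes h)\le C\|h\|^3$, by (13) and (17). Since $g\otimes g=1+h\oplus h+h\otimes h$, we find

$$\|r\|^2\le C\big(\mathcal E(g\otimes g)+\|r\|^3+|\beta|^3\big).$$

This proves (19) when $\|r\|$ is small. It remains to show that $\mathcal E(g\otimes g)\to0$ and $p\to f$ weakly imply $\|h\|\to0$. The argument is a simple form of Lions' compactness of the gain term [22].

Let $G(u,v)=\int_0^1g(u')g(v')\,d\epsilon$, and let $Q\subset(0,\infty)$ be a compact interval. Then $g\otimes g-G\to0$ in $L^2(Q^2)$, and $G\le C$ on $Q^2$ by Cauchy–Schwarz. Thus $(\int_Qg^2)^2\le C(\int_Qg)^2+o(1)$, and $\int_Qg$ stays away from $0$. Next,

$$\int_QG(u,v)\,dv=\iint g(x)g(y)\,\frac{\mathbf 1\{x+y-u\in Q,\ x\ge\lambda u,\ y\ge\lambda(x+y-u)\}}{a(x+y)}\,dx\,dy .$$

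These functions of $u\in Q$ are bounded and equicontinuous, again by Cauchy–Schwarz. They differ from $g(u)\int_Qg$ by $o(1)$ in $L^2(Q)$. So the sequence $g$ is precompact in $L^2(Q)$, and its only possible limit is $1$. Hence $\|h\|^2=2-2f[g]\to0$, and (19) is proved.

**Third inequality.** Let $\Phi(y,z)=y\log(y/z)-y+z$. For an integrable $P\ge0$ on the quadrant, put $\rho=P/(f\otimes f)$ and

$$\mathcal D(P)=\langle\Phi(\rho(u,v),\rho(u',v'))\rangle,\qquad\mathcal R=\iint\big(\sqrt P-\sqrt{p\otimes p}\big)^2w(u+v)\,du\,dv .$$

*For each $K\ge1$, and with $J$ as in (19), every admissible $p$ and every such $P$ satisfy*

$$p\big[\min(\ell,K+K\Psi)\big]\le\tfrac n2\beta^2+C_K\big(\mathcal D(P)+\mathcal R+\kappa_J^{5/2}\big).\tag{20}$$

Let $\mathcal A=\{p>4f\}$ and $\delta=p[\mathbf 1_{\mathcal A}]$. The main point is the estimate

$$\int_{\mathcal A}p\min(\ell,\Psi)\le C(\delta+\mathcal D(P)+\mathcal R).\tag{21}$$

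Assume $\delta>0$, put $\Lambda=-\log\delta$, and take a large constant $R$. The points $u\in\mathcal A$ with $u\le R$, $\ell(u)\le R$, $p(u)\le\delta u^{-4}$ or $\eta\Psi(u)\ge\Lambda$ contribute at most $C\delta$. For the last class we use $p[\Psi e^{\eta\Psi}]\le C$.

Let $u$ be any other point of $\mathcal A$. Choose $v\le4p[x]$ with $p(v)\ge f(v)/2$. Such partners have $p$-mass at least $1/4$. Choose $1-\epsilon\in[\theta,2\theta]$, with $\theta=\eta/4$. Then $\theta au\le v'\le3\theta u$ and $\lambda u\le u'\le(1-\theta a/2)u$. From (11) and $\ell(u)\ge\psi(u)-\Lambda-4\log u$ we obtain

$$\psi(v')\le\Lambda,\qquad\psi(u')-\Lambda\le\ell(u)-\theta a\Psi(u)/4 .$$

By Markov's inequality, $p\mathbf 1_{\mathcal A}\le\delta$ at both $u'$ and $v'$, except for a set of $\epsilon$ of measure at most $2/(aS)\le\theta/2$. At a point where $p\mathbf 1_{\mathcal A}\le\delta$ we have $\ell\le\max(\log4,\psi-\Lambda)$. So, on a set of $(v,\epsilon)$ of probability at least $\theta/8$,

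$$\ell(u)+\ell(v)-\ell(u')-\ell(v')\ge t:=\tfrac{\theta a}8\min(\ell(u),\Psi(u))\ge8 .$$

For nonnegative numbers with $y_0\ge e^tz_0$ and $t\ge8$, one has

$$ty_0\le8\Phi(y,z)+4t(\sqrt y-\sqrt{y_0})^2+te^t(\sqrt z-\sqrt{z_0})^2 .$$

The second term suffices if $y\le y_0/4$, the third if $z\ge4e^{-t}y_0$, and the first otherwise. Take for $y,z$ the values of $\rho$ before and after the trade, and for $y_0,z_0$ those of $g^2\otimes g^2$. Average with $\langle\cdot\rangle$ over the chosen triples $(u,v,\epsilon)$. The last term acquires the factor $1+W$, and $te^t(2+W)\le Cw(S)$ because $S\geq R$ and $t\le\eta\Psi(S)/32$. This proves (21).

Now add $f-p$ to the integrand in (20), which does not change the integral. Outside $\mathcal A$ use $p\ell-p+f\le(2h^2+C|h|^3)f$. On $\mathcal A$ use (21) and $p\le4h^2f$. The left side of (20) is then at most

$$2\|h\|^2+C_K\big(f[\min(h^2,|h|^3)]+\mathcal D(P)+\mathcal R\big).$$

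At each point either $|h|\le2|r|$ or $|h|\le n|\beta||x-1|$. Hence $f[\min(h^2,|h|^3)]\le C(\|r\|^2+|\beta|^3)$. Since $f[r(x-1)]=O(\|h\|^{3/2})$, we also have

$$2\|h\|^2\le\tfrac n2\beta^2+C(\|r\|^2+|\beta|^{5/2}).$$

Finally, $(\sqrt y-\sqrt z)^2\le\Phi(y,z)$ and (13) give $\mathcal E(g\otimes g)\le C(\mathcal D(P)+\mathcal R)$. An application of (19) finishes the proof of (20).

### (E) The entropy balance

Let $\mathbf u$ and $\mathbf u'$ be the full states before and after the trade. Put

$$\rho_N=\frac{\pi_N}{\prod_if(u_i)},\qquad Z=\log\frac{\rho_N(\mathbf u)}{\rho_N(\mathbf u')}.$$

For fixed $\epsilon$ the trade is injective with Jacobian $\lambda$, so $\mathbb E[\pi_N(\mathbf u')/\pi_N(\mathbf u)]\le1/\lambda$. Together with the moments of $\psi$, this gives $\|Z_-\|_2\le C$.

The law of $Z$ is the same for every pair. For a random pair, $Z$ is a difference of two identically distributed variables. Truncating them and using monotone convergence, we get $\mathbb EZ=0$. By (12),

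$$D_0:=\iint\mathbf 1_\Omega\,\Phi(\rho_N(\mathbf u),\rho_N(\mathbf u'))\prod_if(u_i)\,d\mathbf u\,d\epsilon=\mathbb E\,\mathbf 1_\Omega\big(Z+W(u,v)\big).$$

Therefore, by (15),

$$D:=D_0+\mathbb E\,\mathbf 1_{\Omega^c}Z_+\le\mathbb E\,\mathbf 1_\Omega W+CN^{-10}\le C,\qquad\mathbb E(Z-1)_+\le D.\tag{22}$$

Suppose now that the wealths $u_{m+1},\dots,u_N$ are observed. For $m\ge2$, let $p_m$ be the conditional density of $u_1$, and put $\ell_m=\log(p_m/f)$ and $H_m=\mathbb EH(p_m|f)$. For $m\ge3$, let $P_m$ be the conditional density of $(u_1,u_2)$. The chain rule for entropy, and the joint convexity and homogeneity of $\Phi$, give

$$I_m:=\mathbb EH(P_m|p_m\otimes p_m)=H_{m-1}-H_m,\qquad\mathbb E\,\mathcal D(P_m\mathbf 1_\Omega)\le D_0\le D.\tag{23}$$

The finiteness of these entropies comes from the identity

$$\ell_2(u)=Z+\log p_2(u')+\psi(u')+\psi(v')-\psi(v).$$

Average it over $\epsilon$. Jensen's inequality bounds the mean of $\log p_2(u')$ by $-\log(aS)$. Since $a\epsilon v\le u'\le S$ and $a(1-\epsilon)v\le v'\le S$, we obtain

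$$\ell_2(u)\le\int_0^1(Z-1)_+\,d\epsilon+C\big(1+\Psi(u)+\Psi(v)+\log^2v\big).\tag{24}$$

In particular $H_m\le H_2\le C$.

Let $\mathcal B$ be an event determined by $u_1$ and the observed wealths. Since $p_m$ is a conditional mean of $p_2$, we have $\mathbb E\mathbf 1_{\mathcal B}\ell_m(u_1)\le\mathbb E\mathbf 1_{\mathcal B}\ell_2(u_1)$. In (24) the partner $v$ may be averaged over $u_2,\dots,u_m$. Using (15), (16) and $z\le1+z^4$, we get

$$\mathbb E\,\mathbf 1_{\mathcal B}\big(\Psi(v)+\log^2v\big)\le C\Pr(\mathcal B)+Cm^{-2}.$$

Choose $\mathcal B=\{\ell_m(u_1)>K+K\Psi(u_1)\}$, with $K$ a large constant. Then

$$H_m\le\mathbb E\,p_m\big[\min(\ell_m,K+K\Psi)\big]+D+Cm^{-2}.\tag{25}$$

### (F) Observing the agents one by one

Let $3\le m\le N$. By exchangeability, $p_m$ is the conditional mean of $\mu_m$, so it also satisfies (6) and (16). Consider the event

$$\mathcal G=\big\{p_m[\mathbf 1_{\mathcal W^c}]\le N^{-10},\ \ p_m[w^{16}\mathbf 1_{\mathcal W}]\le C_1+1\big\}.$$

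Its complement has probability at most $Cm^{-2}$. By Hölder's inequality, that complement contributes at most $Cm^{-3/2}$ to the expectations on the right of (22) and (25). Wealths outside $\mathcal W$ contribute $O(N^{-10})$ to (25).

On $\mathcal G$, the normalized restriction $\bar p$ of $p_m$ to $\mathcal W$ is admissible. Its quantities $\beta$ and $\kappa_J$ differ from those of $p_m$ by $O(N^{-9})$, and $\ell_m\le\log(\bar p/f)$ on $\mathcal W$. Relative entropy dominates the squared Hellinger distance, so

$$\mathbb E\,\mathbf 1_{\mathcal G}\iint\big(\sqrt{P_m\mathbf 1_\Omega}-\sqrt{\bar p\otimes\bar p}\big)^2\le2I_m+4N^{-10}.\tag{26}$$

Apply (20) with $p=\bar p$ and $P=P_m\mathbf 1_\Omega$. Hölder's inequality, (15) and (26) give $\mathbb E\mathbf 1_{\mathcal G}\mathcal R\le C(I_m+N^{-10})^{3/4}$. With (6), (16), (23) and (25), we arrive at

$$H_m\le\frac1{2m}+C\big(D+I_m^{3/4}+m^{-5/4}\big).\tag{27}$$

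On the other hand, $\mathbb E\mathbf 1_\Omega W=\mathbb E\,P_m[\mathbf 1_\Omega W]$. By Cauchy–Schwarz, (15) and (26), replacing $P_m\mathbf 1_\Omega$ with $\bar p\otimes\bar p$ on $\mathcal G$ costs at most $C(I_m+N^{-10})^{1/2}$. For $\bar p$ we have $\|h\|^2\le2H(p_m|f)+4N^{-10}$. So (18) and (22) give, for every $\theta>0$,

$$D\le2\theta H_m+C_\theta\big(m^{-1}+I_m^{1/2}\big).\tag{28}$$

Insert (28), with $\theta$ small, into (27). Since $I_m\le C$, the result is

$$H_m\le C\big(m^{-1}+\sqrt{H_{m-1}-H_m}\big).$$

This implies $H_m\le K_1/m$ for all $m\ge2$, if $K_1$ is a large constant. The case $m=2$ is known. At a first index where the bound failed, we would have $H_{m-1}-H_m\le2K_1/m^2$. Then $K_1\le C(1+\sqrt{2K_1})$, which is false for large $K_1$. Since

$$H(\pi_{N,k}|f^{\otimes k})=\sum_{m=N-k+1}^NH_m ,$$

the bound (4) is proved.

To obtain (3) we need the exact coefficient $1/2$ in (27). By telescoping, $\sum_{m>j}I_m\le K_1/j$. Hence some $m>N/2$ has $I_m\le C/N^2$, and (28) gives $D\le C/N$. Hölder's inequality gives $\sum_{j<m\le2j}I_m^{3/4}\le Cj^{-1/2}$, which is summable over dyadic $j$. Summing (27), we find

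$$\sum_{m=2}^NH_m\le\tfrac12\log N+C .$$

The local limit theorem for a bounded density of finite variance [20] gives $\sqrt N f^{*N}(N)\to\sqrt{n/2\pi}$. Therefore

$$H(\pi_N|\nu_N)=\sum_{m=2}^NH_m+\mathbb E\psi(u_1)+\log f^{*N}(N)\le C .$$

The two logarithms have cancelled, and the upper bound in (3) is established.

## IV. Gamma distributions

Could another change of coordinates serve equally well? Let $\varphi\ne f$ be a probability density with mean one and finite variance, which is either bounded or a Gamma density. From (1),

$$H(\pi_N|\nu_N[\varphi])=H(\pi_{N,N-1}|\varphi^{\otimes(N-1)})-\mathbb E\log\varphi(u_1)+\log\varphi^{*N}(N).$$

By superadditivity, the first term is at least $(N-1)H(\pi_{N,1}|\varphi)$. The second is bounded below, by the moments of $\log u_1$ in the Gamma case. The third is $O(\log N)$ by the local limit theorem. Since $\pi_{N,1}\to f$, lower semicontinuity gives

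$$\liminf_{N\to\infty}\frac1NH(\pi_N|\nu_N[\varphi])\ge H(f|\varphi)>0 .\tag{29}$$

By (11), $f$ decays faster than every exponential, so it is not a Gamma density. Hence (29) applies to all the coordinates $x=u^{1/b}$, including the choice $b=1/n$ of Ref. [1]. They miss equiprobability by an extensive entropy, while $x=F(u)$ misses it by a bounded one.

The first deviation from the Gamma law [10,11] will be needed below, so we rederive it. Put $d=u-v$, so that $d'=\lambda d+a(2\epsilon-1)S$. Define $C_{ij}=\langle u'^iv'^j\rangle-\langle u^iv^j\rangle$. We have $C_{i0}=0$, and the conservation of $S$ gives $C_{11}=C_{21}=0$. The mean change of $S^jd^2$ in a trade is

$$\tfrac13a^2\langle S^{j+2}\rangle-(1-\lambda^2)\langle S^jd^2\rangle .\tag{30}$$

For $j=0,1,2$ it equals $-2C_{11}$, $-2C_{21}$ and $-2C_{22}$. The highest moment in (30) is $\langle u^{j+2}\rangle$, with coefficient $-4\gamma$.

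The expression (30) vanishes for the Gamma law of shape $n$ and mean one. For that law $z=d/S$ is independent of $S$ and has variance $1/(2n+1)$. So $f$ shares its first three moments, and

$$C_{22}=2\gamma\chi,\qquad\chi=\langle u^4\rangle-\langle u^4\rangle_{\rm Gamma}.\tag{31}$$

Suppose that $\chi=0$. Since $8(u^4+v^4)=S^4+6S^2d^2+d^4$, the variables $z$ and $\lambda z+a(2\epsilon-1)$ would have the same fourth cumulant. This means

$$\frac{6(1-\lambda^4)}{(2n+1)^2(2n+3)}=\frac{2a^4}{15},$$

which reduces to $4\lambda^2=6\lambda$. Hence $\chi\neq0$ for every $0<\lambda<1$.

## V. Other entropic questions

We first show that the entropy in (3) cannot tend to zero. Let $\phi$ be $x^2$ minus its projection onto the affine functions in $L^2(f)$. On the simplex,

$$Y=N^{-1/2}\sum_i\phi(u_i)=\sqrt N\big(\mu[x^2]-f[x^2]\big).$$

For independent $u_i\sim f$, the sum of three copies of the vector $(u-1,\phi(u))$ has a bounded density. This is seen in cylindrical coordinates around the diagonal of $\mathbb R^3$. The two-dimensional local limit theorem [23] then shows that, under $\nu_N$, the variable $Y$ is asymptotically Gaussian with variance $\|\phi\|^2$.

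Under $\pi_N$, letting $\xi\to0$ in (7) shows that $Y$ is bounded in $L^4$. A trade changes it by $\Delta/\sqrt N$, where $\Delta=u'^2+v'^2-u^2-v^2$ satisfies

$$\int_0^1\Delta\,d\epsilon=-\gamma(u^2+v^2)+(\tfrac13a^2+1-\lambda^2)\,uv .$$

The mean change of $Y$ given the state is therefore $-(2\gamma+o(1))(Y-\mathbb EY)/N$. Stationarity of the variance, with (4) and (5), gives $\operatorname{Var}Y\to\langle\Delta^2\rangle/(4\gamma)$.

Put $G=\phi(u)+\phi(v)$, which becomes $G+\Delta$ after the trade. Then $\langle G\Delta\rangle=-2\gamma\|\phi\|^2$ and $\langle(G+\Delta)^2\rangle-\langle G^2\rangle=2C_{22}$. By (31),

$$\operatorname{Var}_{\pi_N}Y\longrightarrow\|\phi\|^2+\chi\ne\|\phi\|^2 .$$

If $\pi_N-\nu_N$ tended to zero in total variation along a subsequence, the $L^4$ bound would force the limit $\|\phi\|^2$. So the total variation distance stays away from zero. Pinsker's inequality gives the lower bound in (3).

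The number of asymptotically independent agents is also determined. By (4), $\pi_{N,k}-f^{\otimes k}\to0$ in total variation whenever $k=o(N)$. Conversely, (6) and the fixed total give

$$\operatorname{Var}\Big(k^{-1/2}\sum_{i\le k}u_i\Big)\le\frac1n\,\frac{N-k}{N-1}.$$

Under $f^{\otimes k}$ the centered version of this sum tends to a Gaussian of variance $1/n$. By Fatou's lemma, convergence in total variation is impossible when $k/N$ stays away from zero. The range $k=o(N)$ is thus exact. It is the range obtained in Refs. [3–5] when equiprobability is assumed.

## VI. Conclusions

Equiprobability has been derived from the irreversible exchange rule of the saving model, for every saving fraction. In the coordinates $x=F(u)$, the stationary state lies at a bounded relative entropy from the microcanonical state, and this entropy does not vanish. The general proposal of Ref. [1] is therefore correct for this model up to a bounded error, although the power-law coordinates suggested there are not the right ones.

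The constants come from compactness arguments and are not explicit. The limit of $H(\pi_N|\nu_N)$ has not been determined. Angle's model [24], the second example in Ref. [1], is not covered, because our estimates use the specific rule (2). Whether (3) has an analogue for it remains open.
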